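\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tn}{\textnormal}
\newcommand{\cpar}{\chi_{\parallel}}

\begin{document}

\title{Sharp bounds on the Short Gamma Ray Burst probability of BH-NS binaries
with arbitrary spin direction and eccentricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the probability that a black hole-neutron star merger leaves a disk
able to power a short gamma-ray burst, when the in-plane spin and the
eccentricity have not been measured. Disk models depend on the orbit through
the size of the last stable orbit and the tidal field on it. We prove that in
the Kerr geometry, at fixed aligned spin component, in-plane spin and
eccentricity always shrink this orbit and strengthen its tidal field, and that
no wider orbit reaches that field. Within these models we obtain the best
possible interval for the probability, for any posterior of the measured
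parameters. Its lower end is the aligned-spin value. For the standard
prescription, its upper end is set by a threshold which we give in closed form.
We also show that, at zero eccentricity and given spin magnitude $\chi$,
alignment maximizes the tidal field if and only if
$\chi\le 9\sqrt{177}/121\simeq0.9896$.
\end{abstract}

\maketitle

{\em Introduction.}---The merger of a black hole (BH) and a neutron star (NS)
is expected to power a short gamma-ray burst (SGRB) only if the star is torn
apart before it plunges, and leaves a disk behind. A quick judgement on this
point is needed to decide on the follow-up of a gravitational wave (GW)
detection, and to select the templates of a search triggered by a burst.

Maselli and Ferrari \cite{MF} attached a probability to this outcome. They
combined a fit for the disk mass \cite{F12} with a compactness-deformability
relation, assuming Gaussian errors, a circular orbit and an aligned spin.
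Pannarale and Ohme \cite{PO} included the mass-spin degeneracy and allowed for
a tilted spin. They stated, without proof, that at fixed aligned component the
disk mass grows with the spin magnitude, and based a conservative cut of the
template bank on this property. Current low-latency classifiers
\cite{Chatterjee,Berbel,Alerts} marginalize over the equation of state (EoS),
but start from the parameters of circular, aligned-spin templates. Meanwhile,
evidence of eccentricity has been reported in a BH-NS signal \cite{Morras}. We
know of no bound on the probability which covers tilt and eccentricity
together. The purpose of this paper is to derive the optimal one.

We set $G=c=M_{\tn{BH}}=1$. For aligned, circular binaries the standard fit for
the remnant mass, which we use as a proxy for the disk mass, is \cite{FHN}
\begin{equation}\label{fit}
\frac{M_{\tn{rem}}}{M^b_{\tn{NS}}}=\left[\max\left(
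\alpha\frac{1-2{\cal C}}{\nu^{1/3}}-\beta\hat R\frac{\cal C}{\nu}+\gamma,\,0
\right)\right]^{\delta},\qquad
(\alpha,\beta,\gamma,\delta)=(0.406,\,0.139,\,0.255,\,1.761).
\end{equation}
Here $M^b_{\tn{NS}}$ and ${\cal C}$ are the baryonic mass and the compactness
of the star, $\nu=q/(1+q)^2$ with $q=M_{\tn{BH}}/M_{\tn{NS}}$, and
$\hat R=R_{\tn{ISCO}}$ is the radius of the innermost stable circular orbit
\cite{BPT}. The remnant exceeds a threshold $\bar M_{\tn{rem}}$ exactly when
\begin{equation}\label{rstar}
\hat R<r_*\equiv\frac{\alpha\nu^{2/3}(1-2{\cal C})
+\nu\left[\gamma-(\bar M_{\tn{rem}}/M^b_{\tn{NS}})^{1/\delta}\right]}
{\beta\,{\cal C}}\ .
\end{equation}

Consider now a generic orbit around a hole of spin $0\le\chi<1$, with specific
energy $E\le1$, axial angular momentum $L$ and Carter constant $Q$. As usual
\cite{Hughes}, the inclination is defined by $\cos\iota=L/\sqrt{L^2+Q}$. The
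aligned spin component is $\cpar=\chi\cos\iota$. The eccentricity $e$ is
defined by the ratio of periastron to apastron, $\xi=(1-e)/(1+e)$.

Let $r(\chi,\cpar,e)$ be the periastron of the last stable orbit, and let
$T(\chi,\cpar,e)$ be the supremum along it of the stretching eigenvalue of the
tidal tensor. Aligned circular orbits have $T=3/R_{\tn{ISCO}}^3$. There are
therefore two natural extensions of (\ref{fit}),
\begin{equation}\label{presc}
\hat R=r\qquad\tn{or}\qquad\hat R=r_T\equiv(3/T)^{1/3}\ .
\end{equation}
For $e=0$ the first is the standard prescription for tilted spins, proposed in
\cite{SLB} and compared with simulations in \cite{F13}. The second matches
binaries of equal tidal field, as is done for stars disrupted by massive holes
\cite{Kesden,Mummery}. Our results rest on the following properties of $r$ and
$T$.

\medskip
\noindent{\bf Theorem 1.} {\em Let $|\cpar|\le\chi<1$ and $0\le e\le1$.
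\begin{enumerate}
\item[(i)] $r$ is strictly decreasing in each of $\chi$, $\cpar$ and $e$, the
other two being fixed.
\item[(ii)] $T$ is strictly increasing in $\chi$ and in $e$, and
$r_T\le r\le R_{\tn{ISCO}}(\cpar)$.
\item[(iii)] On any orbit with the same $(\chi,\cpar,e)$ and periastron larger
than $r$, the stretching eigenvalue stays below $T$.
\item[(iv)] For $e=0$ and $0<\chi\le\chi_*\equiv9\sqrt{177}/121$, $T$ is
strictly increasing in $\cpar$. For $\chi>\chi_*$, a slightly tilted orbit has
larger $T$ than the aligned one.
\item[(v)] For $r(\chi,\chi,e)\le r\le r(\chi,-\chi,e)$, the last stable orbit
with periastron $r$ has $\cpar=\chi_c(r,\chi,e)$ and $T=(2+3/b)/r^3$, where
\begin{gather}
\chi_c=\frac{\chi N}{\sqrt{N^2+r^2(1-s^2)}}\ ,\qquad
N=2s+(b-1)t-s(b+1)t^2\ ,\label{chic}\\
t=\sqrt{D-1+\chi^2/r}\ ,\qquad s=\frac{D}{2t}\ ,\qquad b=\frac{r-1-D}{t^2}\ ,
\label{stb}\\
D=\sqrt{4e^2+4e(r-1)+(1-e)^2(r-2+\chi^2/r)}-2e\ .\label{D}
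\end{gather}
\end{enumerate}}

Parametric solutions for the last stable orbit were given in
\cite{LPG,RM,Teo,NT}, and Eqs.~(\ref{chic})--(\ref{D}) are a convenient new
form of them. The trends of $r$ with $\iota$ and $e$ are familiar from
numerical solutions \cite{SW}. The tidal field at equatorial crossings is known
\cite{Marck,Kesden}, and Mummery \cite{Mummery} found that for parabolic orbits
a tilt can increase it. What we add is the proof of the dependence on $\chi$ at
fixed $\cpar$, which for $e=0$ establishes the statement of \cite{PO}, its
extension to all eccentricities and to the tidal field, and parts (iii) and
(iv).

Suppose now that the data, together with our knowledge of the EoS, provide a
posterior for $\vartheta=(q,M^b_{\tn{NS}},{\cal C},\cpar)$. It need not be
Gaussian, and ${\cal C}$ may come from the tidal deformability, as in
\cite{MF}, or from a set of EoS. Of the remaining parameters we know only that
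$\chi\le\chi_{\max}<1$ and $e\le e_{\max}$.

\medskip
\noindent{\bf Theorem 2.} {\em Adopt either prescription in (\ref{presc}). For
every distribution of $(\vartheta,\chi,e)$ compatible with this information,
\begin{equation}\label{bounds}
\tn{P}_{\tn{MIN}}\equiv\tn{P}\left[R_{\tn{ISCO}}(\cpar)<r_*\right]
\le\tn{P}(M_{\tn{rem}}>\bar M_{\tn{rem}})\le
\tn{P}\left[\hat R(\chi_{\max},\cpar,e_{\max})<r_*\right]
\equiv\tn{P}_{\tn{MAX}}\ ,
\end{equation}
and every value in this interval is attained by some such distribution. For
$\hat R=r$,
\begin{equation}\label{pmax}
\tn{P}_{\tn{MAX}}=\tn{P}\left[\cpar>\chi_c(r_*,\chi_{\max},e_{\max})\right]\ ,
\end{equation}
where $\chi_c=+\infty$ ($-\infty$) if $r_*$ lies below (above) the range in
(v).}
\medskip

Indeed, by (i) and (ii),
$\hat R(\chi_{\max},\cpar,e_{\max})\le\hat R\le\hat R(|\cpar|,\cpar,0)
=R_{\tn{ISCO}}(\cpar)$, and (\ref{bounds}) follows from (\ref{rstar}). The two
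ends are attained by assigning $(\chi,e)=(|\cpar|,0)$ or
$(\chi_{\max},e_{\max})$ to every $\vartheta$. Mixtures of these two choices
give the intermediate values. Equation (\ref{pmax}) follows from (i) and (v).

The argument uses no property of the fit other than its monotonicity in
$\hat R$. Moreover, the interval computed with $r_T$ covers every rule which
places $\hat R$ between $r_T$ and $R_{\tn{ISCO}}(\cpar)$. It remains to prove
Theorem 1.

\medskip
{\em Evaluation of the last stable orbit.}---Let $\varrho$ and $\theta$ be
Boyer-Lindquist coordinates, $\Delta=\varrho^2-2\varrho+\chi^2$ and
$\Sigma=\varrho^2+\chi^2\cos^2\theta$. The radial motion obeys \cite{BPT}
\begin{equation}
\Sigma^2\left(\frac{d\varrho}{d\tau}\right)^2={\cal R}(\varrho)
=P^2-\Delta(\varrho^2+K)\ ,\qquad P=E\varrho^2-\chi(L-\chi E)>0\ ,
\end{equation}
with $K=Q+(L-\chi E)^2$ and $Q\ge0$. An orbit with a periastron outside the
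horizon has $K>0$, since for $K=0$ the function ${\cal R}/\varrho^2$ is concave
and positive at the horizon.

On the last stable orbit the periastron $r$ is a double root of ${\cal R}$
(triple if $e=0$). We define $b>0$, $t>0$ and $s$ by
\begin{equation}\label{defs}
K=\frac{r^2}{b}\ ,\qquad\Delta(r)=r(b+1)t^2\ ,\qquad
\chi(L-\chi E)=\frac{r^{3/2}(s-t)}{\sqrt b}\ ,
\end{equation}
and set $\sigma=1-s^2$, $\lambda=1-2st+t^2$. The condition ${\cal R}(r)=0$
gives $P(r)=r^{3/2}(b+1)t/\sqrt b$, and hence $E=(s+bt)/\sqrt{rb}$. The
condition ${\cal R}'(r)=0$ then reads $2t(s+bt)=r-1+bt^2$. With (\ref{defs}) we
obtain
\begin{equation}\label{par}
r=1+2st+bt^2\ ,\qquad\chi^2=r\lambda\ ,\qquad
\chi^2Q=\frac{r^3\sigma}{b}\ ,\qquad\chi L=\sqrt{\frac rb}\,N\ ,
\end{equation}
where $N=(s+bt)\lambda+r(s-t)$ is the polynomial in (\ref{chic}). Since
$N^2+r^2\sigma=\lambda{\cal G}$, with
\begin{equation}
{\cal G}=(1+st)^2+{\cal G}_2\ ,\qquad
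{\cal G}_2=3s^2+4sbt+2s^3t+b^2t^2+2s^2bt^2\ ,
\end{equation}
we have
\begin{equation}\label{incl}
\cot\iota=\frac{N}{r\sqrt\sigma}\ ,\qquad
\cpar=\frac{\sqrt r\,N}{\sqrt{\cal G}}\ .
\end{equation}

The coefficients of $\varrho^4$, $\varrho^3$, $\varrho$ and $1$ in ${\cal R}$
are $E^2-1=(s^2-b)/(rb)$, $2$, $2K$ and $-\chi^2Q$. Factoring out the double
root,
\begin{equation}\label{factor}
{\cal R}(r/y)=-\frac{r^3(1-y)^2}{b\,y^4}\left[b-s^2-2s^2y+\sigma y^2\right]\ .
\end{equation}
The bracket vanishes at the apastron, $y=\xi$. Therefore
\begin{equation}\label{bxi}
b=ns^2-\xi^2\ ,\qquad n\equiv(1+\xi)^2\ .
\end{equation}

We next find the range of the parameters. The condition $Q\ge0$ gives
$s^2\le1$. From (\ref{par}) and (\ref{bxi}),
\begin{equation}\label{ext}
1-\chi^2=t^2\left[h+2s(b-1)t-bt^2\right]\ ,\qquad
h\equiv4s^2-1-b=(1-\xi)(3+\xi)(s^2-s_0^2)\ ,
\end{equation}
where $s_0=\sqrt{(1+\xi)/(3+\xi)}$. If $s\le0$, then $r>1$ requires $bt>2|s|$,
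and the bracket in (\ref{ext}) is smaller than $h-4s^2<0$. If $0<s\le s_0$,
then $h\le0$ and $b\le1$, and the bracket is again negative. Thus $\chi<1$
forces
\begin{equation}\label{range}
s_0<s\le1\ ,\qquad h\ge0\ ,\qquad s^2\le b\le3\ ,\qquad s^2(1+\xi)>\xi\ .
\end{equation}
Conversely, any $(s,t)$ with $s_0<s\le1$, $t>0$ and $\chi<1$ gives $r>1$,
$\Delta(r)>0$, $0<E\le1$, and ${\cal R}>0$ between $r$ and $r/\xi$. It thus
describes a last stable orbit. The equatorial orbits are those with $s=1$.

To obtain Eqs.~(\ref{chic})--(\ref{D}), put $D=2st$. Then (\ref{par}) gives
(\ref{stb}), while (\ref{bxi}) multiplied by $(1+e)^2t^2$ becomes
$D^2+4eD=4e(r-1)+(1-e)^2\Delta(r)/r$. Its positive root is (\ref{D}).

To prove (i) we differentiate along three vector fields in the space $(s,t,b)$.
All the functions involved are analytic across the boundaries of the physical
region, so the identities below also hold there. By (\ref{bxi}) and
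(\ref{range}), $\dot\xi$ has the sign of
\begin{equation}
\Theta\equiv\dot b-2ns\dot s=2\left[s^2(1+\xi)-\xi\right]\dot\xi\ .
\end{equation}
We write $p=2s+(b+1)t$ and $k=2-h$.

The first field is $X_1=(s,\,-t,\,2b)$. It gives $\dot r=0$,
$\dot\lambda=-2t^2$ and $\Theta=-2\xi^2$. Split $N=N_+-N_-$, with
$N_+=2s+bt(1-st)$ and $N_-=t(1+st)$. Then $\dot N=N_++N_-$ and
$\dot{\cal G}=2{\cal G}_2$, so that
\begin{equation}
\dot\chi_\parallel=\frac{\sqrt r\,(1+st)}{{\cal G}^{3/2}}
\left[2s(1+st)+bt-s^2bt^3+t(1+st)^2+2t{\cal G}_2\right]>0\ .
\end{equation}
The only negative term is dominated by the term $4s^2bt^3$ of $2t{\cal G}_2$.

The second field is $X_2=(s-t,\,-t,\,2b+2)$. It gives $\dot r=\dot\lambda=0$
and $\Theta=2(1-\xi^2+nst)>0$. Moreover $\dot N=p+(b+1)t^2(t-s)$, whence
$\sigma\dot N+sN\dot s=\lambda p$. By (\ref{incl}),
$\dot\chi_\parallel=r^{5/2}p/{\cal G}^{3/2}>0$.

The third field, $X_3$, has components
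\begin{equation}\label{X3}
\begin{gathered}
\dot s=\tfrac12\sigma t(k+4st)\ ,\qquad
\dot t=\tfrac12t\left[2+skt-(b+1)t^2\right]\ ,\\
\dot b=2h+s\left[4s^2(b+1)-(b-1)^2\right]t+2b(b+1)t^2\ .
\end{gathered}
\end{equation}
Expanding in powers of $t$, one finds
\begin{equation}
\dot r=tp\,r\ ,\qquad\dot\lambda=-tp\,\lambda\ ,\qquad
\dot\sigma=-st(k+4st)\,\sigma\ ,\qquad
\dot N=t\left[p-\tfrac12s(k+4st)\right]N\ .
\end{equation}
Hence $\chi$ and $\iota$ are constant, while $r$ increases. So does $b$,
because $4s^2\ge b+1$. Finally $\Theta=2h+sft+gt^2$, with
\begin{equation}
f=4s^2(b+1)-(b-1)^2-n\sigma k\ ,\qquad g=2b(b+1)-4ns^2\sigma\ .
\end{equation}
At $s=s_0$ these equal $4\xi(1-\xi)/(3+\xi)\ge0$ and
$8\xi(1-\xi^2)/(3+\xi)^2\ge0$. At fixed $\xi$, since $s^2\ge1/3$ and $n\le4$,
\begin{equation}
\frac{df}{d(s^2)}=4(b+1)+n(5-b)+n\sigma(4-n)>0\ ,\qquad
\frac{dg}{d(s^2)}=2n(2b+4s^2-1)>0\ .
\end{equation}
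Therefore $\Theta>0$. The signs we have found are
\begin{equation}\label{signs}
\begin{array}{c|cccc}
 &\chi^2&\cpar&\xi&r\\ \hline
X_1&-&+&\le0&0\\
X_2&0&+&+&0\\
X_3&0&0&+&+
\end{array}
\end{equation}
The first three columns form an invertible triangular matrix, so
$(\chi^2,\cpar,\xi)$ are local coordinates. Reading the rows from the bottom
up, we obtain in turn $\partial r/\partial\xi>0$, $\partial r/\partial\cpar<0$
and $\partial r/\partial\chi^2<0$.

These coordinates are also global. Fix $\xi$ and $0<\chi<1$. The corresponding
level set in the $(s,t)$ plane is compact, because (\ref{ext}) keeps it away
from $t=0$, from $s=s_0$ and from large $t$. By (\ref{signs}) it is a smooth
curve along which $\cpar$ is strictly monotonic. Each component is then an arc
with both ends on $s=1$. On this line $\cpar=\sqrt r(1-t)$, which decreases
from $1$ to $-\infty$ with derivative $-2t(1-\xi+bt)/\sqrt r$. There are thus
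exactly two ends and a single arc, along which $\cpar$ takes each value in
$[-\chi,\chi]$ once. The case $\chi=0$ is the point $s=t=1$. Since $\xi$
decreases with $e$, this proves (i) and the formula for $\chi_c$.

\medskip
{\em Evaluation of the tidal field.}---In Carter's tetrad, the complex tensor
formed by the electric and magnetic parts of the curvature is
$\Psi\,\tn{diag}(-2,1,1)$, with
$\Psi=I_1+iI_2=(\varrho+i\chi\cos\theta)^{-3}$. It is unchanged by radial
boosts. The star has transverse rapidity $\zeta$, where
$\sinh^2\zeta=(K-\chi^2\cos^2\theta)/\Sigma$, and this boost acts as a rotation
by the angle $i\zeta$. The real part of the rotated tensor is the tidal tensor
of Marck \cite{Marck}, and its eigenvalues are
\begin{equation}
I_1\ ,\qquad
-\tfrac12I_1\pm\tfrac32\sqrt{I_1^2\cosh^22\zeta+I_2^2\sinh^22\zeta}\ .
\end{equation}
Their moduli do not exceed
\begin{equation}\label{eig}
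\tfrac12|\Psi|(1+3\cosh2\zeta)\le\frac{2+3K/\varrho^2}{\varrho^3}\ ,
\end{equation}
and the stretching eigenvalue equals the right-hand side on the equator. The
last stable orbit tends to $\varrho=r$, and returns to the equator infinitely
often. Hence
\begin{equation}\label{T}
T=\frac{2+3/b}{r^3}\ ,
\end{equation}
which completes (v). Since $b\le3$ we have $r_T\le r$, while
$r\le R_{\tn{ISCO}}(\cpar)$ follows from (i).

To prove (ii) it is enough to show that $b$, like $r$, decreases with $e$ and
with $\chi$. The first property follows from (\ref{X3}). For the second,
consider $Y=(1-\xi^2+nst)X_1+\xi^2X_2$. This field keeps $\xi$ and $r$ fixed,
raises $\cpar$, and has $\dot s=s+bt>0$. The field $\partial_t$ keeps $s$, $b$
and $\xi$ fixed, and raises $r$. We claim that it lowers $\cpar$.

If $\partial_t\chi^2\ge0$, the claim follows from the signs of the derivatives
of $r$ found above. Otherwise, the identity
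$\partial_t\chi^2=4(s+bt)\lambda-2N$ shows that $N>0$, so that $\cos\iota>0$.
Furthermore,
\begin{equation}
r^2\,\partial_t(N/r)=-(h+2)-2s(3b+1)t-\left[b^2-b+2s^2(b+1)\right]t^2<0\ ,
\end{equation}
where we used $4s^2\ge b+1$. Thus $\chi$ decreases and $\cos\iota$ does not
increase, which proves the claim.

A combination of $Y$ and $\partial_t$ with positive coefficients therefore
keeps $\cpar$ and $\xi$ fixed, while raising $r$ and $s$, and so $b$. By (i) it
lowers $\chi$. This proves (ii).

For (iii), take any orbit with periastron $r'$ and eccentricity $e$. Put
$b'=r'^2/K$, $x=\chi(L-\chi E)/\sqrt K$ and $\omega=E/\sqrt K$. At both turning
points $E\varrho^2-x\sqrt K=\varphi\equiv\sqrt{\Delta(\varrho^2+K)}$. Solving
these two equations, $E$ is the divided difference of $\varphi$ with respect to
$\varrho^2$. Likewise, $-x\sqrt K$ is that of $\varphi/\varrho^2$ with respect
to $\varrho^{-2}$. Consequently $\omega$ and $x$ are averages, over
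$1\le\varrho/r'\le1/\xi$ and with weights which depend only on $\xi$, of
\begin{equation}
\omega_0=\frac12\left[\frac{w(\varrho-1)}{\varrho\sqrt\Delta}
+\Big(w-\frac1w\Big)\frac{\sqrt\Delta}{\varrho^2}\right],\qquad
x_0=\frac12\left[\frac{w\varrho(\varrho-1)}{\sqrt\Delta}
-\Big(w+\frac1w\Big)\sqrt\Delta\right],
\end{equation}
where $w^2=1+b'(\varrho/r')^2$. For $e=0$ the averages reduce to point values,
and for $e=1$ one has simply $\omega=\sqrt{b'}/r'$.

Since $0<\Delta<(\varrho-1)^2$, both $\omega_0$ and $x_0$ increase with $w$. At
fixed $w$,
\begin{align}
2\varrho^3\sqrt\Delta\,\partial_\varrho\omega_0
&=w\varrho\left[1-\frac{\varrho(\varrho-1)^2}{\Delta}\right]
+\Big(w-\frac1w\Big)\left[\varrho(\varrho-1)-2\Delta\right]
<-\frac{\varrho(\varrho-1)}{w}\ ,\\
2\sqrt\Delta\,\partial_\varrho x_0
&=w\left[2\varrho-1-\frac{\varrho(\varrho-1)^2}{\Delta}\right]
-\Big(w+\frac1w\Big)(\varrho-1)<-\frac{\varrho-1}{w}\ .
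\end{align}
Thus, at fixed $\chi$ and $e$, both $x$ and $\omega$ increase with $b'$ and
decrease with $r'$.

Now $\cot\iota=(x+\chi^2\omega)/\sqrt{\chi^2-x^2}$ increases with $\omega$, and
it increases with $x$ as long as $1+\omega x>0$. The latter condition holds on
every orbit. Indeed, if $x<0$ then $x_0<0$ at some radius, which requires
$w^2<\varrho-1$. This gives $K>\varrho^2/(\varrho-2)\ge8$, so that $\omega<1$,
while $|x|\le\chi<1$.

Suppose that $r'>r$ and $b'\le b$. Then $x$ and $\omega$ are both smaller than
on the last stable orbit. This is impossible for $\chi=0$, where $x=0$. For
$\chi>0$, raising first $x$ and then $\omega$ to those values strictly raises
$\cos\iota$, so the two orbits have different $\cpar$. Hence, at equal $\cpar$,
$r'>r$ implies $b'>b$. Part (iii) now follows from (\ref{eig}).

For (iv), set $e=0$. Then $b=4s^2-1$, $s^2>1/2$, and
$\Phi\equiv1-\chi^2=t^3[4s(2s^2-1)-bt]$. The field
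$(\dot s,\dot t)=(-\partial_t\Phi,\partial_s\Phi)$ keeps $\chi$ fixed and gives
$\dot r=16st^3r>0$. By (i), it increases the tilt. From (\ref{T}),
\begin{equation}
\frac{\dot T}{T}=48st^2\,\frac{8s^2+3}{8s^2+1}\left[t_*(s)-t\right]\ ,\qquad
t_*(s)=\frac{6s(2s^2-1)}{(4s^2-1)(8s^2+3)}\ .
\end{equation}
We have $t_*(s)\le t_*(1)=2/11$, because this inequality is equivalent to
$(1-s)(34s^2-32s^3+30s-3)\ge0$. For $t\le2/11$, both
$\partial_s\Phi=4t^3(6s^2-1-2st)$ and the derivative of $\Phi(1,t)=t^3(4-3t)$
are positive. Therefore $\dot T\ge0$ implies
\begin{equation}
\Phi\le\Phi(1,2/11)=\frac{304}{14641}=1-\chi_*^2\ ,
\end{equation}
with equality only at $(s,t)=(1,2/11)$. Conversely, for $\chi>\chi_*$ the
aligned orbit has $t<2/11$, and so $\dot T>0$. This completes the proof of
Theorem 1.

\medskip
{\em Numerical results.}---The values in this section follow by substitution in
Eqs.~(\ref{rstar}) and (\ref{chic})--(\ref{D}). We use one of the stars of
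\cite{MF}, with $M_{\tn{NS}}=1.35M_\odot$, ${\cal C}=0.163$ and
$M^b_{\tn{NS}}=1.1M_{\tn{NS}}$, and the threshold
$\bar M_{\tn{rem}}=0.01M_\odot$. Table~\ref{tab} lists the aligned component
above which a disk can form, for $\hat R=r$. For aligned circular binaries
($s=1$, $b=3$) this value is $\sqrt{r_*}\,(4-\sqrt{3r_*-2})/3$.

\begin{table}[h]
\centering
\begin{tabular}{cc|c|ccc}
\hline\hline
 & & aligned, & \multicolumn{3}{c}{$\chi_{\max}=0.9$}\\
$q$ & $r_*$ & circular & $e_{\max}=0$ & $e_{\max}=0.1$ & $e_{\max}=1$\\
\hline
3 & 5.58 & 0.13 & $-0.04$ & $-0.14$ & $-0.87$\\
5 & 4.44 & 0.45 & $0.26$ & $0.18$ & $-0.38$\\
7 & 3.71 & 0.63 & $0.45$ & $0.39$ & $-0.08$\\
\hline\hline
\end{tabular}
\caption{Thresholds on $\cpar$ for a disk above $0.01M_\odot$. Within the model,
every binary above the aligned value forms such a disk. Below the value in one
of the last three columns, no binary obeying those limits does. The last column
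extrapolates the fit far beyond its calibration.}
\label{tab}
\end{table}

The in-plane spin lowers the threshold by $0.16$--$0.19$, and an eccentricity
of $0.1$ lowers it by a further $0.06$--$0.10$. The effect on the probability
can be large. Take $q=5$ and a Gaussian posterior $\cpar=0.25\pm0.10$. The
aligned calculation gives $\tn{P}_{\tn{MIN}}\simeq0.03$. The upper bound is
$\tn{P}_{\tn{MAX}}\simeq0.46$ for $e_{\max}=0$, and $0.74$ for $e_{\max}=0.1$.
A small aligned-spin probability is therefore not enough to discard a
candidate.

\medskip
{\em Concluding remarks.}---Theorem 1 is an exact statement about Kerr
geodesics. Theorem 2 is exact within the prescriptions (\ref{presc}), and
inherits the errors of the fit (\ref{fit}), which we have not improved. It also
takes the posterior of $\vartheta$ as given, and does not correct for waveform
systematics.

The fit has not been calibrated on eccentric mergers. Recent simulations at low
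BH mass and moderate eccentricity show no clear trend of the disk mass with
eccentricity, and point to a role of the radial phase at disruption
\cite{Markin}. A geodesic model does not describe this finite mass ratio
effect. Note also that $e_{\max}$ refers to the last stable orbit, where the
eccentricity is usually much smaller than at the entrance of the detector band.

With these limits, the results have three uses.
\begin{itemize}
\item An alert can report the whole interval (\ref{bounds}). For $\hat R=r$
this costs a few square roots per posterior sample. No narrower interval can be
given without further information on the in-plane spin or on the eccentricity.
\item In a search triggered by a SGRB, $\cpar>\chi_c(r_*,\chi_{\max},e_{\max})$
is the smallest region of masses and aligned spin which contains all the
disk-forming binaries of the model $\hat R=r$. This extends the cut of
\cite{PO} to eccentric sources.
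\item Parts (ii) and (iii) give a veto which does not use the fit. Suppose that
disruption requires a stretching eigenvalue above some value $T_c$, and that
$T(\chi_{\max},\cpar,e_{\max})<T_c$. Then the star is not disrupted on any
stable orbit with that $\cpar$, $\chi\le\chi_{\max}$ and $e\le e_{\max}$,
whatever its history. By (iv), replacing a tilted spin with an aligned one of
the same magnitude is not a safe substitute for this test when $\chi>\chi_*$.
\end{itemize}

\end{document}
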